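\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{define}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{hypo}[lemma]{Hypothesis}
\numberwithin{equation}{section}

\begin{document}

\title[Clamped transmission eigenvalues]{Locating the clamped transmission eigenvalues of a thin elastic plate with a Morse index count}
\author{Claude}
\date{Autonomous unpublished manuscript}

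\begin{abstract}
We study the transmission eigenvalue problem that arises when flexural waves are scattered by a clamped region of a thin plate. Computations of Harris, Kleefeld and Lee suggested that its eigenvalues are real and interlace with the Neumann and Dirichlet eigenvalues of the region. We prove both statements, with strict inequalities, for every index and every bounded Lipschitz set. For smooth regions we show further that the distance from the $j$th transmission eigenvalue to the $j$th Dirichlet frequency lies between two positive constants independent of $j$. The eigenvalues decrease strictly under inclusion, but are not monotone in the volume. We also find the exact order of the evanescent part of every eigenfunction, and show that surface-localised sequences of eigenfunctions have density zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The fourth-order boundary value problem
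\begin{equation}\label{plate}
\Delta^2\Psi-k^4\Psi=0\quad\text{in }\R^2\setminus\overline D,\qquad \Psi=\p_\nu\Psi=0\quad\text{on }\p D,
\end{equation}
describes time-harmonic bending waves in an infinite Kirchhoff--Love plate that is clamped on a bounded region $D$ \cite{BH}. Here $\Psi$ is the vertical displacement, $k$ is the wavenumber and $\nu$ is the outward normal of $D$.

Since $\Delta^2-k^4=(\Delta+k^2)(\Delta-k^2)$, a scattered wave is the sum of a radiating part and an evanescent part. Only the former is visible in the far field. If an incident wave $w$ produces no far field, then $\Psi=w-v$ with $v$ evanescent, and
\begin{equation}\label{TE}
\begin{aligned}
\Delta w+k^2w&=0\quad\text{in }D, & \Delta v-k^2v&=0\quad\text{outside }\overline D,\\
v&=w\quad\text{on }\p D, & \p_\nu v&=\p_\nu w\quad\text{on }\p D.
\end{aligned}
\end{equation}
The values of $k$ for which \eqref{TE} has a nontrivial solution are the \emph{clamped transmission eigenvalues} of $D$.

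The analogous problem for penetrable acoustic media is not selfadjoint. Real eigenvalues were found by P\"aiv\"arinta and Sylvester \cite{PS}, and infinitely many by Cakoni, Gintides and Haddar \cite{CGH}. Non-real eigenvalues also occur \cite{LC}. Deng, Jiang, Liu and Zhang \cite{DJLZ} studied sequences of acoustic transmission eigenfunctions that concentrate at the boundary.

Harris, Kleefeld and Lee \cite{HKL} gave a variational formulation of \eqref{TE} in the plane and proved that there are infinitely many real eigenvalues. They also compared these with the Dirichlet and Neumann eigenvalues of $D$, analytically for the first eigenvalue and numerically for higher ones. The following questions are listed as open in \cite{Waves}.
\begin{enumerate}
\item Do the transmission eigenvalues interlace with the Dirichlet and Neumann eigenvalues, for every scatterer and every index?
\item Are there non-real transmission eigenvalues?
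\item Are the eigenvalues monotone with respect to the measure of $D$?
\item Do the eigenfunctions show patterns like those in \cite{DJLZ}?
\end{enumerate}

In this paper we answer the first three questions: yes, no, and only for nested sets. For the fourth, we show that surface localisation occurs on the disc but has density zero on every smooth set. We do not decide whether it occurs on every smooth set. We also prove two bounds that go beyond interlacing. One is a lower bound by the Dirichlet eigenvalues of a neighbourhood of $D$, with an absolute constant. The other separates the transmission and Dirichlet frequencies uniformly in the index.

The feature of \eqref{TE} that makes it tractable is that $w$ and $v$ glue to an eigenfunction of the Laplacian with a sign-changing weight. The associated quadratic form is not monotone in $k$, but its eigenvalues always cross zero in the same direction. The number of transmission eigenvalues below $k$ is therefore a Morse index.

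Much of what follows from this observation uses classical arguments for indefinite weights. For the variational theory and Weyl asymptotics see \cite{BS,BCF}, for strict monotonicity via unique continuation see \cite{FG}, and for optimality of the ball see \cite{MPV}. The uniform separation needs more. It is a statement about a deep potential well, for which asymptotics at a fixed index are known \cite{BC}. In our problem the eigenvalue is half the depth of the well, so we need estimates that are uniform in both. We obtain them from Rellich's identity and an adaptation of a differential inequality of Hassell and Tao \cite{HT}.

\subsection{Statement of main results}

We work in any dimension $d\ge2$, under the following standing assumption.

\begin{hypo}\label{hyp}
$D\subset\R^d$ is a nonempty bounded open set with Lipschitz boundary.
\end{hypo}

Neither $D$ nor $D^e=\R^d\setminus\overline D$ is assumed connected. We denote the Neumann and Dirichlet eigenvalues of $-\Delta$ on $D$, repeated according to multiplicity, by
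\[
0=\mu_1\le\mu_2\le\cdots\qquad\text{and}\qquad 0<\la_1\le\la_2\le\cdots.
\]

\begin{define}
A number $k\in\C$ with $\re k\ge0$ is a \emph{transmission eigenvalue} if \eqref{TE} has a nonzero weak solution $(w,v)\in H^1(D)\times H^1(D^e)$. Its multiplicity is the dimension of the space of solutions.
\end{define}

The restriction on $\re k$ loses nothing, since only $k^2$ enters the problem. For $\re k>0$, the condition $v\in H^1(D^e)$ selects the exponentially decaying solutions. For $k>0$ and $u\in H^1(\R^d)$, set
\begin{equation}\label{Q}
Q_k[u]=\int_{\R^d}|\nabla u|^2+k^2\int_{D^e}|u|^2-k^2\int_D|u|^2 .
\end{equation}
The \emph{Morse index} $n_-(Q_k)$ is the largest dimension of a subspace on which $Q_k$ is negative definite.

\begin{theorem}\label{thm:real}
All transmission eigenvalues are real and positive. Repeated according to multiplicity, they form a sequence $k_1\le k_2\le\cdots\to\infty$, and
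\[
\#\{j:k_j<k\}=n_-(Q_k)\qquad\text{for all }k>0 .
\]
\end{theorem}

To state the next result, let $D_\delta=\{x:\dist(x,D)<\delta\}$ and
\[
a=\int_0^1\frac{dy}{\sqrt{1-y^4}}=1.311\ldots.
\]

\begin{theorem}\label{thm:interlace}
For every $j\ge1$,
\begin{equation}\label{interlace}
\mu_j<k_j^2<\la_j ,
\end{equation}
and
\begin{equation}\label{parallel}
\la_j\big(D_{a/k_j}\big)<k_j^2 .
\end{equation}
If $D$ is star-shaped with respect to every point of a ball of radius $\rho$, for instance if $D$ is convex with inradius $\rho$, then
\begin{equation}\label{star}
0<\sqrt{\la_j}-k_j<a/\rho .
\end{equation}
\end{theorem}

\begin{rem}\label{rem:sharp}
The indices in \eqref{interlace} cannot be improved. For each $j$ there is a smooth planar set with $k_j^2<\mu_{j+1}$ and $\la_j<k_{j+1}^2$; see Section~\ref{sec:disc}.
\end{rem}

The Dirichlet and Neumann eigenvalues of a Lipschitz set obey the same Weyl law. Writing $\omega_d$ for the volume of the unit ball, we obtain the following from \eqref{interlace}.

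\begin{cor}\label{cor:weyl}
As $j\to\infty$, we have $(2\pi)^{-d}\omega_d|D|\,k_j^d\sim j$.
\end{cor}

For smooth sets of any shape, the distance in \eqref{star} is exactly of order one.

\begin{theorem}\label{thm:gap}
If $\p D$ is smooth, there are constants $c,C>0$, depending only on $D$, such that
\[
c\le\sqrt{\la_j}-k_j\le C\qquad\text{for all }j\ge1 .
\]
\end{theorem}

Our next result concerns the dependence on $D$.

\begin{theorem}\label{thm:mono}
Let $D$ and $D'$ satisfy Hypothesis~\ref{hyp}, and let $j\ge1$.
\begin{enumerate}
\item If $D\subsetneq D'$, then $k_j(D')<k_j(D)$.
\item If $B$ is a ball with $|B|=|D|$, then $k_1(D)\ge k_1(B)$, with equality only if $D$ is a ball.
\item We have $k_j^d\,|D|\ge c_d\,j$, where $c_d^{-1}=(2\pi)^{-d}\int_{\R^d}\big(\frac{4}{1+|\xi|^2}-1\big)_+d\xi$.
\item Among ellipsoids of any prescribed volume, $k_1$ is unbounded. In particular, $|D|<|D'|$ does not imply $k_j(D')\le k_j(D)$.
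\end{enumerate}
\end{theorem}

Finally we turn to the eigenfunctions. We will see in Section~\ref{sec:setup} that solutions $(w_j,v_j)$ belonging to $k_j$ can be chosen so that
\begin{equation}\label{normal}
\int_Dw_i\overline{w_j}-\int_{D^e}v_i\overline{v_j}=\delta_{ij}.
\end{equation}
Fix any such choice. An infinite set $J$ of indices is \emph{surface-localised} if $\|w_j\|_{L^2(K)}/\|w_j\|_{L^2(D)}\to0$ along $J$ for every compact $K\subset D$.

\begin{theorem}\label{thm:modes}
Suppose $\p D$ is smooth.
\begin{enumerate}
\item There are $c,C>0$, depending only on $D$, such that every nonzero solution of \eqref{TE} with $k>0$ satisfies
\[
\frac ck\le\frac{\|v\|^2_{L^2(D^e)}}{\|w\|^2_{L^2(D)}}\le\frac Ck .
\]
\item For every measurable $U\subset D$,
\[
\lim_{n\to\infty}\frac1n\sum_{j=1}^n\frac{\|w_j\|^2_{L^2(U)}}{\|w_j\|^2_{L^2(D)}}=\frac{|U|}{|D|}.
\]
\item Every surface-localised set of indices has density zero.
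\end{enumerate}
\end{theorem}

In Section~\ref{sec:setup} we rewrite \eqref{TE} as a single equation and exclude non-real eigenvalues. Section~\ref{sec:count} completes the proof of Theorem~\ref{thm:real}, and Section~\ref{sec:interlace} contains the proofs of Theorems~\ref{thm:interlace} and~\ref{thm:mono}. Theorems~\ref{thm:gap} and~\ref{thm:modes} are proved in Section~\ref{sec:gap}, with one estimate deferred to Appendix~\ref{app}. We treat the disc in Section~\ref{sec:disc} and close with some remarks in Section~\ref{sec:end}.

\section{Set-up}\label{sec:setup}

Let $\chi$ be the indicator function of $D$. We write $\|\cdot\|$, $\|\cdot\|_D$ and $\|\cdot\|_e$ for the $L^2$ norms on $\R^d$, $D$ and $D^e$. Functions on $D$ are extended by zero, and $\hat f$ is the unitary Fourier transform. We use two standard facts.

\begin{itemize}
\item \emph{Unique continuation} \cite[\S17.2]{Hor}. If $u\in H^2_{\rm loc}(\R^d)$ satisfies $|\Delta u|\le C|u|$ almost everywhere and vanishes on a nonempty open set, then $u=0$.
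\item \emph{Rellich's lemma} \cite{Rel}. If $\kappa>0$ and $u$ is a square-integrable solution of $\Delta u+\kappa^2u=0$ outside a ball, then $u$ vanishes outside that ball.
\end{itemize}

The first lemma is in essence the variational formulation of \cite{HKL}.

\begin{lemma}\label{lem:glue}
Let $u=w$ in $D$ and $u=v$ in $D^e$. Then $(w,v)$ solves \eqref{TE} if and only if $u\in H^2(\R^d)$ and
\begin{equation}\label{glued}
-\Delta u=k^2(2\chi-1)u\quad\text{in }\R^d .
\end{equation}
\end{lemma}

\begin{proof}
Equality of the traces is equivalent to $u\in H^1(\R^d)$. By Green's formula, the two differential equations and the equality of the normal derivatives in $H^{-1/2}(\p D)$ are then equivalent to
\begin{equation}\label{weak}
\int\nabla u\cdot\nabla\overline\varphi=k^2\int(2\chi-1)u\overline\varphi\qquad\text{for all }\varphi\in H^1(\R^d).
\end{equation}
This is the weak form of \eqref{glued}. It gives $\Delta u\in L^2(\R^d)$, and hence $u\in H^2(\R^d)$.
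\end{proof}

\begin{lemma}\label{lem:real}
If \eqref{glued} has a nonzero solution in $H^2(\R^d)$, then $k^2$ is real and positive.
\end{lemma}

\begin{proof}
Taking $\varphi=u$ in \eqref{weak} gives
\begin{equation}\label{energy}
0<\|\nabla u\|^2=k^2\big(\|u\|_D^2-\|u\|_e^2\big),
\end{equation}
so $k^2$ is real and nonzero. If $k^2=-\kappa^2<0$, then $\Delta u+\kappa^2u=0$ outside a ball. Rellich's lemma and unique continuation then give $u=0$, a contradiction.
\end{proof}

By \eqref{weak}, solutions belonging to different eigenvalues are orthogonal for the Hermitian form $\int(2\chi-1)u\overline\varphi$. By \eqref{energy}, this form is positive definite on each eigenspace. This justifies the normalisation \eqref{normal}.

\section{Counting eigenvalues via the Morse index}\label{sec:count}

\subsection{A monotone family}

For $k>0$, define the Birman--Schwinger operator $T_k$ on $L^2(D)$ by
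\[
T_kf=\big(2k^2(-\Delta+k^2)^{-1}f\big)\big|_D .
\]
Then
\[
\langle T_kf,f\rangle=\int m_k|\hat f|^2d\xi,\qquad m_k(\xi)=\frac{2k^2}{|\xi|^2+k^2}.
\]
Thus $T_k$ is selfadjoint and positive definite. It is compact because $D$ is bounded. Let $\tau_1(k)\ge\tau_2(k)\ge\cdots>0$ be its eigenvalues.

\begin{lemma}\label{lem:tau}
Each $\tau_j$ is continuous and strictly increasing, and tends to $0$ as $k\to0$ and to $2$ as $k\to\infty$.
\end{lemma}

\begin{proof}
The map $k\mapsto m_k$ is continuous into $L^\infty$, which gives continuity. If $k'>k$, then $m_{k'}>m_k$ almost everywhere. Hence $\langle T_{k'}f,f\rangle>\tau_j(k)$ for all unit vectors $f$ in the span of the first $j$ eigenfunctions of $T_k$, and so $\tau_j(k')>\tau_j(k)$.

As $k\to\infty$, the operators $T_k\le2$ converge strongly to $2$, so $\tau_j(k)\to2$. Finally, $|\hat f|^2\le(2\pi)^{-d}|D|\,\|f\|^2$. Splitting the integral at $|\xi|=r$ gives
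\[
\|T_k\|\le2(2\pi)^{-d}|D|\,\omega_dr^d+2k^2r^{-2}.
\]
With $r=\sqrt k$, this tends to zero as $k\to0$.
\end{proof}

Each branch $\tau_j$ therefore crosses the level $1$ exactly once. We define $k_j$ by $\tau_j(k_j)=1$. The sequence $(k_j)$ is nondecreasing, and it tends to infinity because each $T_k$ is compact.

\subsection{Proving the counting theorem}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
By Lemma~\ref{lem:real} we may take $k>0$. Give $H^1(\R^d)$ the inner product whose norm is $\|u\|_k^2=\|\nabla u\|^2+k^2\|u\|^2$. Define $S:H^1(\R^d)\to L^2(D)$ by $Su=\sqrt2\,k\,u|_D$. Then $S^*f=\sqrt2\,k(-\Delta+k^2)^{-1}f$, so that
\[
SS^*=T_k,\qquad Q_k[u]=\langle(I-S^*S)u,u\rangle_k .
\]
The nonzero eigenvalues of $S^*S$ are thus the $\tau_i(k)$. If $\psi_i$ are corresponding orthonormal eigenvectors, then
\begin{equation}\label{diag}
Q_k[u]=\|u\|_k^2-\sum_i\tau_i(k)\,|\langle u,\psi_i\rangle_k|^2 .
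\end{equation}
By \eqref{weak}, the solutions of \eqref{glued} form the kernel of $I-S^*S$. Its dimension is $\#\{i:\tau_i(k)=1\}=\#\{i:k_i=k\}$. So the $k_i$ are exactly the transmission eigenvalues, with multiplicity. Likewise $n_-(Q_k)=\#\{i:\tau_i(k)>1\}=\#\{i:k_i<k\}$.
\end{proof}

The strict inequalities in Theorems~\ref{thm:interlace} and~\ref{thm:mono}(1) will come from the next lemma.

\begin{lemma}\label{lem:strict}
Let $k=k_j$, and let $W_i$ be the span of $\psi_1,\dots,\psi_i$, with $W_0=\{0\}$. Then $Q_k\le0$ on $W_j$ and $Q_k\ge0$ on $W_{j-1}^\perp$. If $u$ lies in either space, satisfies $Q_k[u]=0$ and vanishes on a nonempty open set, then $u=0$.
\end{lemma}

\begin{proof}
We have $\tau_i(k)\ge1$ for $i\le j$ and $\tau_i(k)\le1$ for $i\ge j$. The signs follow from \eqref{diag}. The same formula shows that, in either space, $Q_k[u]=0$ forces $u\in\ker(I-S^*S)$. Then $u$ solves \eqref{glued}, and unique continuation applies.
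\end{proof}

\section{Proving interlacing and monotonicity}\label{sec:interlace}

\begin{proof}[Proof of Theorem~\ref{thm:interlace}]
Write $k=k_j$.

\emph{The Dirichlet bound.} Suppose $\la_j\le k^2$. The span of the first $j$ Dirichlet eigenfunctions, extended by zero, contains a nonzero $u\in W_{j-1}^\perp$. For this $u$,
\[
0\le Q_k[u]\le(\la_j-k^2)\|u\|^2\le0 .
\]
Since $u$ vanishes on $D^e$, this contradicts Lemma~\ref{lem:strict}.

\emph{The Neumann bound.} For nonzero $u\in W_j$,
\begin{equation}\label{neu}
\int_D\big(|\nabla u|^2-k^2|u|^2\big)=Q_k[u]-\int_{D^e}\big(|\nabla u|^2+k^2|u|^2\big)<0 .
\end{equation}
Indeed both terms are nonpositive, and by Lemma~\ref{lem:strict} they cannot both vanish. In particular $u|_D\ne0$. The restrictions therefore form a $j$-dimensional subspace of $H^1(D)$, and the min--max principle gives $\mu_j<k^2$.

\emph{The bound \eqref{parallel}.} Define $g:[0,\infty)\to[0,1]$ by
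\[
\int_{g(s)}^1\frac{dy}{\sqrt{1-y^4}}=s\quad(0\le s\le a),\qquad g(s)=0\quad(s\ge a).
\]
Then $g$ is Lipschitz, $g(0)=1$, and $(g')^2=1-g^4$ on $(0,a)$. Let $G(x)=g(k\dist(x,D))$. For $u\in H^1(\R^d)$ we have $Gu\in H^1_0(D_{a/k})$, because it is the limit in $H^1$ of the compactly supported functions $(G-\e)_+u$. By the Cauchy--Schwarz inequality in $\R^2$,
\[
|\nabla(Gu)|\le G\,|\nabla u|+\sqrt{1-G^2}\cdot k\sqrt{1+G^2}\,|u|\le\big(|\nabla u|^2+k^2(1+G^2)|u|^2\big)^{1/2}
\]
almost everywhere. Hence
\[
|\nabla(Gu)|^2-k^2|Gu|^2\le|\nabla u|^2+k^2|u|^2 .
\]
We use this on $D_{a/k}\setminus D$, and $G=1$ on $D$. For nonzero $u\in W_j$, Lemma~\ref{lem:strict} gives
\[
\int\big(|\nabla(Gu)|^2-k^2|Gu|^2\big)\le Q_k[u]-k^2\int_{\R^d\setminus D_{a/k}}|u|^2<0 .
\]
So $GW_j$ has dimension $j$, and \eqref{parallel} follows from the min--max principle.

\emph{The bound \eqref{star}.} Centre the ball at the origin. If $x\in D$ and $|y|<\delta$, then $(x+y)/(1+\delta/\rho)$ is a convex combination of $x$ and $\rho y/\delta$, so it lies in $D$. Thus $D_\delta\subset(1+\delta/\rho)D$. Taking $\delta=a/k$ in \eqref{parallel} gives $\sqrt{\la_j}<k(1+\delta/\rho)=k+a/\rho$.
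\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
(1) A Lipschitz open set is the interior of its closure, so the open set $D'\setminus\overline D$ is nonempty. Let $k=k_j(D)$. The form \eqref{Q} for $D'$ equals $Q_k[u]-2k^2\int_{D'\setminus D}|u|^2$. By Lemma~\ref{lem:strict} it is negative definite on $W_j$. Theorem~\ref{thm:real} now gives $k_j(D')<k$.

(2) Let $k=k_1(D)$. The convolution kernel
\[
\Gamma(x)=\int_0^\infty(4\pi t)^{-d/2}e^{-k^2t-|x|^2/4t}\,dt
\]
of $(-\Delta+k^2)^{-1}$ is positive and strictly decreasing in $|x|$. Replacing a top eigenfunction $f$ of $T_k$ by its modulus, we may assume $f\ge0$. Then $f=T_kf>0$ in $D$.

Let $f^*$ be the symmetric decreasing rearrangement of $f$. It is supported in $\overline B$, where $B$ is centred at the origin. The strict Riesz inequality \cite[Theorems 3.7 and 3.9]{LL} states that $\langle\Gamma*f^*,f^*\rangle\ge\langle\Gamma*f,f\rangle$, with equality only if $f$ is a translate of $f^*$. Hence $\tau_1(k;B)\ge1$, that is, $k_1(B)\le k$. In the case of equality, $D=\{f>0\}$ agrees with a ball up to a null set. Being the interior of its closure, $D$ is then that ball.

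(3) We use the argument of Berezin and of Li and Yau \cite{Ber,LY}. Let $k=k_j$, and let $f_1,\dots,f_j$ be the first $j$ orthonormal eigenfunctions of $T_k$. Bessel's inequality gives $\sum_i|\hat f_i(\xi)|^2\le(2\pi)^{-d}|D|$. Therefore
\[
j\le\sum_{i=1}^j(2\tau_i(k)-1)=\int(2m_k-1)\sum_{i=1}^j|\hat f_i|^2\,d\xi\le\frac{|D|}{(2\pi)^d}\int(2m_k-1)_+\,d\xi=\frac{k^d|D|}{c_d}.
\]

(4) Suppose $D\subset\{|x_d|<\e\}$. Applying the inequality $\sup|h|^2\le\|h\|_{L^2(\R)}\|h'\|_{L^2(\R)}$ in the variable $x_d$, we get
\[
\|u\|_D^2\le2\e\|u\|\,\|\nabla u\|\le\frac\e k\|u\|_k^2 .
\]
Hence $Q_k[u]\ge(1-2k\e)\|u\|_k^2$, and so $k_1\ge1/(2\e)$. Every such slab contains ellipsoids of every volume, and $\e$ is arbitrary.
\end{proof}

\section{Proving the uniform separation and the eigenfunction estimates}\label{sec:gap}

In this section $\p D$ is smooth, and $c,C$ denote positive constants that depend only on $D$. For $V>0$, consider the potential well
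\[
H_V=-\Delta+V(1-\chi),
\]
with domain $H^2(\R^d)$ and essential spectrum $[V,\infty)$. Note that $Q_k$ is the quadratic form of $H_{2k^2}-k^2$.

\subsection{The mass outside the well}

Throughout this subsection,
\begin{equation}\label{well}
H_Vu=Eu,\qquad\|u\|=1,\qquad k_1^2\le E\le V/2 .
\end{equation}
Thus $-\Delta u=qu$, where $q=E$ in $D$ and $q=E-V$ in $D^e$, and
\begin{equation}\label{budget}
\|\nabla u\|^2+V\|u\|_e^2=E .
\end{equation}
On a region where $q$ is constant, Rellich's identity for a smooth real vector field $X$ reads
\begin{equation}\label{rellich}
\dv\Big(2\re\big((X\cdot\nabla\overline u)\nabla u\big)-\big(|\nabla u|^2-q|u|^2\big)X\Big)=\mathcal R_X,
\end{equation}
where
\[
\mathcal R_X=2\re\sum_{i,l}(\p_iX_l)\,\p_iu\,\p_l\overline u-(\dv X)\big(|\nabla u|^2-q|u|^2\big).
\]
If $X$ has bounded first derivatives, then \eqref{budget} gives $\int|\mathcal R_X|\le C_XE$.

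\begin{lemma}\label{lem:trace}
Under \eqref{well}, we have $\displaystyle c\,\|\nabla u\|^2\le V\int_{\p D}|u|^2\le CE$.
\end{lemma}

\begin{proof}
Let $X$ have compact support. Integrate \eqref{rellich} over $D$ and over $D^e$, and add. Since $u\in H^2(\R^d)$, the traces of $u$ and $\nabla u$ from the two sides agree. Only the jump of $q$ contributes, so
\begin{equation}\label{virial}
V\int_{\p D}(X\cdot\nu)|u|^2=\int_{\R^d}\mathcal R_X .
\end{equation}
Choosing $X=\nu$ on $\p D$ gives the upper bound.

By a cut-off at infinity and dominated convergence, \eqref{virial} also holds for $X=x$. Since $\int(|\nabla u|^2-q|u|^2)=0$, it becomes $V\int_{\p D}(x\cdot\nu)|u|^2=2\|\nabla u\|^2$. This gives the lower bound.
\end{proof}

Denote the exterior energy by
\[
\cE=\|\nabla u\|_e^2+(V-E)\|u\|_e^2 .
\]
The following estimate is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:collar}
Under \eqref{well}, we have $\displaystyle\cE^2\le CE\int_{\p D}|u|^2$.
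\end{lemma}

\begin{prop}\label{prop:mass}
Under \eqref{well}, we have $\|u\|_e^2\le CEV^{-3/2}$. Moreover, there is $V_0$, depending only on $D$, such that $\|u\|_e^2\ge cEV^{-3/2}$ whenever $V\ge V_0$.
\end{prop}

\begin{proof}
Lemmas~\ref{lem:trace} and~\ref{lem:collar} give $\cE\le CEV^{-1/2}$. The upper bound follows because $V-E\ge V/2$.

By \eqref{budget} we then have $\|\nabla u\|^2\ge E(1-CV^{-1/2})\ge E/2$ for $V\ge V_0$. Lemma~\ref{lem:trace} gives $\int_{\p D}|u|^2\ge cE/V$. On the other hand, let $X$ have compact support and equal $\nu$ on $\p D$. Since $V-E\ge k_1^2$,
\[
\int_{\p D}|u|^2=-\int_{D^e}\dv(|u|^2X)\le C\|u\|_e\big(\|u\|_e+\|\nabla u\|_e\big)\le C\|u\|_e\,\cE^{1/2}.
\]
Combining the last two estimates, $\|u\|_e^2\ge cE^2V^{-2}\cE^{-1}\ge cEV^{-3/2}$.
\end{proof}

\subsection{Deforming to the Dirichlet problem}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $E_j(V)$ be the $j$th min--max value of $H_V$. By Lemma~\ref{lem:strict}, the form $Q_{k_j}$ is nonpositive on a space of dimension $j$ and nonnegative on a space of codimension $j-1$. Hence
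\[
E_j(2k_j^2)=k_j^2 .
\]
The min--max principle shows that $E_j$ is Lipschitz and nondecreasing, that $E_j\le\la_j$, and that $E_j(V)/V$ is nonincreasing. For $V\ge2k_j^2$ we therefore have $k_j^2\le E_j(V)\le V/2$. So $E_j(V)$ is a discrete eigenvalue, and its normalised eigenfunctions satisfy \eqref{well}.

We claim that $E_j(V)\to\la_j$ as $V\to\infty$. By \eqref{budget}, the first $j$ orthonormal eigenfunctions of $H_V$ are bounded in $H^1(\R^d)$ and tend to zero in $L^2(D^e)$. Along a subsequence they converge weakly in $H^1$ and strongly in $L^2$. The limits are orthonormal and vanish on $D^e$, so they lie in $H^1_0(D)$. On their span the Rayleigh quotient is at most $\lim E_j(V)$. This proves the claim.

By analytic perturbation theory \cite[Chapter VII]{Kato}, for all $V>2k_j^2$ outside a discrete set we have $E_j'(V)=\|u\|_e^2$ for some normalised eigenfunction $u$ belonging to $E_j(V)$. Now
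\[
\log\frac{\la_j}{k_j^2}=\int_{2k_j^2}^\infty\frac{E_j'(V)}{E_j(V)}\,dV .
\]
By Proposition~\ref{prop:mass}, the integrand is at most $CV^{-3/2}$. It is nonnegative, and at least $cV^{-3/2}$ when $V\ge V_0$. Since $k_j\ge k_1>0$, it follows that
\[
\frac c{k_j}\le\log\frac{\sqrt{\la_j}}{k_j}\le\frac C{k_j}.
\]
Exponentiating, we obtain $c\le\sqrt{\la_j}-k_j\le k_j(e^{C/k_j}-1)\le Ce^{C/k_1}$.
\end{proof}

\subsection{Distribution of the eigenfunctions}

\begin{proof}[Proof of Theorem~\ref{thm:modes}]
(1) Normalise the glued function by $\|u\|=1$. Then \eqref{energy} gives $\frac12<\|u\|_D^2\le1$, and \eqref{well} holds with $E=k^2$ and $V=2k^2$. Proposition~\ref{prop:mass} gives the upper bound, and also the lower bound when $2k^2\ge V_0$. The remaining eigenspaces are finite in number and in dimension. On each of them $\|\cdot\|_e$ is a norm, by unique continuation. So the lower bound holds for them too, after decreasing $c$.

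(2) Let $u_j$ be the glued functions, normalised by \eqref{normal}, and let $\e_j=\|u_j\|_e^2$. Then $\|u_j\|_D^2=1+\e_j$, and $\e_j\to0$ by (1). It therefore suffices to find the limit of $n^{-1}\sum_{j\le n}\|1_Uu_j\|^2$.

Define $A:\C^n\to L^2(\R^d)$ by $Az=\sum_{j\le n}z_ju_j$. By \eqref{normal}, $A^*A=I+2M$, where $M\ge0$ is the Gram matrix of $u_1,\dots,u_n$ in $L^2(D^e)$. The operators $AA^*$ and $A^*A$ have the same nonzero eigenvalues. Hence
\[
AA^*\le I+R,\qquad R\ge0,\qquad\tr R=2\sum_{j\le n}\e_j=o(n).
\]
Fix $\eta>0$, and let $P$ be the Fourier projection onto $\{|\xi|^2\le(1+\eta)k_n^2\}$. By Corollary~\ref{cor:weyl},
\begin{align*}
\sum_{j\le n}\|1_UPu_j\|^2&=\tr(1_UPAA^*P1_U)\\
&\le(2\pi)^{-d}\omega_d(1+\eta)^{d/2}k_n^d\,|U|+\tr R=(1+\eta)^{d/2}\frac{|U|}{|D|}\,n+o(n).
\end{align*}
Equation \eqref{glued} can be written as $(-\Delta-k_j^2)u_j=-2k_j^2(1-\chi)u_j$. For $j\le n$ this gives $\|(I-P)u_j\|^2\le4\e_j/\eta^2$, and these terms sum to $o(n)$. Using the triangle inequality, and letting $n\to\infty$ and then $\eta\to0$, we obtain
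\[
\limsup_{n\to\infty}\frac1n\sum_{j\le n}\|1_Uu_j\|^2\le\frac{|U|}{|D|}.
\]
The same bound holds for $D\setminus U$. Since $\|u_j\|_D^2\to1$, the limit exists and equals $|U|/|D|$.

(3) Let $J$ be surface-localised and let $K\subset D$ be compact. For $U=D\setminus K$, the terms in (2) tend to $1$ along $J$. So the upper density of $J$ is at most $|D\setminus K|/|D|$, which can be made arbitrarily small.
\end{proof}

\section{Application: the disc and unions of discs}\label{sec:disc}

Let $B$ be the unit disc in $\R^2$. We use standard properties of the Bessel functions $J_m$ and $K_m$ \cite{Wat}, and write $z_m$ for the first positive zero of $J_m$. The first Dirichlet frequency of $B$ is $z_0=2.404\ldots$. The first nonzero Neumann frequency is the first positive zero $z'=1.841\ldots$ of $J_1'$.

Separating variables, we take $w=J_m(kr)e^{\pm im\theta}$ and $v$ a multiple of $K_m(kr)e^{\pm im\theta}$. The transmission eigenvalues are the positive zeros of $F_m=J_m'K_m-J_mK_m'$. The recurrence relations give
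\[
F_0=J_0K_1-J_1K_0,\qquad F_m=J_{m-1}K_m+J_mK_{m-1}\quad(m\ge1).
\]

\begin{lemma}\label{lem:disc}
We have $k_1(B)<z'$ and $k_2(B)>z_0$.
\end{lemma}

\begin{proof}
Since $2(\cosh t-1)\le\sinh^2t$,
\[
K_1(k)-K_0(k)=\int_0^\infty e^{-k\cosh t}(\cosh t-1)\,dt\le\frac12\int_0^\infty e^{-k\cosh t}\sinh^2t\,dt=\frac{K_1(k)}{2k}.
\]
Hence $K_1(k)<kK_0(k)$ for $k>3/2$. At $k=z'$ we have $J_1=kJ_0$ with $J_0>0$, so $F_0(z')<0$. As $F_0$ is positive near $0$, we get $k_1(B)<z'$.

For $m\ge1$, the function $F_m$ is positive on $(0,z_{m-1}]$, and hence on $(0,z_0]$. If $k\le z_0$ is a zero of $F_0$, then $J_0(kr)$ is a positive eigenfunction of $T_k$ with eigenvalue $1$. It is not orthogonal to a positive top eigenfunction, so $\tau_1(k)=1$ and $k=k_1(B)$. There is thus exactly one eigenvalue in $(0,z_0]$, and it is simple.
\end{proof}

We can now justify Remark~\ref{rem:sharp}. Let $D$ be a union of $j$ unit discs with disjoint closures, so that $\mu_{j+1}=(z')^2$ and $\la_j=z_0^2$. For fixed $k$, as the discs move apart, $T_k$ converges in norm to the direct sum of $j$ copies of the operator for $B$. By Lemma~\ref{lem:disc}, once the discs are far enough apart we have $\tau_j(z')>1$ and $\tau_{j+1}(z_0)<1$. These inequalities say that $k_j^2<\mu_{j+1}$ and $\la_j<k_{j+1}^2$.

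The disc also has a surface-localised sequence. For $m\ge1$ we have $F_m(z_{m-1})>0>F_m(z_m)$, so $F_m$ has a zero $\kappa_m\in(z_{m-1},z_m)$. Since $z_m/m\to1$, also $\kappa_m/m\to1$. The function $w=J_m(\kappa_mr)e^{im\theta}$ satisfies $|\nabla w|^2\ge m^2r^{-2}|w|^2$. By \eqref{energy}, it also satisfies $\|\nabla w\|_B^2\le\kappa_m^2\|w\|_B^2$. Hence
\[
\int_B(r^{-2}-1)|w|^2\le\Big(\frac{\kappa_m^2}{m^2}-1\Big)\int_B|w|^2 .
\]
The proportion of the mass of $w$ in any compact subset of $B$ therefore tends to zero as $m\to\infty$.

\section{Concluding remarks}\label{sec:end}

Theorems~\ref{thm:real} and~\ref{thm:interlace} have consequences for computation. Eigenvalues need only be sought on the real axis, and the $j$th one lies in a known interval. Any $j$-dimensional trial space on which $Q_k$ is negative definite certifies that $k_j<k$. Our results concern decaying exterior fields. They say nothing about the zeros obtained by continuing the exterior solution analytically to $\re k<0$, where it grows.

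Smoothness of $\p D$ enters through Lemma~\ref{lem:collar}. We do not know whether the lower bounds in Theorems~\ref{thm:gap} and~\ref{thm:modes}(1) hold for all Lipschitz sets. Nor have we determined the best constant in \eqref{star}. For the unit ball in $\R^3$ the radial eigenvalues solve $\tan k=-1$, so $\sqrt{\la_1}-k_1=\pi/4$. In that dimension the best constant therefore lies between $\pi/4$ and $a$.

Finally, Theorem~\ref{thm:modes} limits how often surface localisation can occur, but does not produce it. Whether every smooth strictly convex set has a surface-localised sequence remains open.

\appendix
\section{Proof of Lemma~\ref{lem:collar}}\label{app}

The argument adapts the differential inequality used for Dirichlet eigenfunctions in \cite{HT}. For $x\in\overline D$, let $t(x)=\dist(x,\p D)$. Choose $t_0>0$ so that $t$ is smooth on $\{t\le t_0\}$, and write $\Sigma_s=\{t=s\}$ and $\p_t=\nabla t\cdot\nabla$. For $0\le s\le t_0$, set
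\[
m(s)=\int_{\Sigma_s}|u|^2,\qquad p(s)=\re\int_{\Sigma_s}\overline u\,\p_tu,\qquad b(s)=\int_{\Sigma_s}|\p_tu|^2 .
\]
These functions are continuous on $[0,t_0]$, because $u\in H^2$, and smooth in the interior. They satisfy $p^2\le mb$. Green's formula on $D^e$ gives $p(0)=\cE$, which is positive by unique continuation. We must show that $p(0)^2\le CE\,m(0)$.

By the divergence theorem and the coarea formula,
\begin{equation}\label{mp}
p'(s)=\int_{\Sigma_s}\big(|\nabla u|^2-E|u|^2\big),\qquad|m'-2p|\le C_2m,
\end{equation}
where $C_2=\sup_{t\le t_0}|\Delta t|$. Fix a smooth compactly supported field $X$ equal to $\nabla t$ on $\{t\le t_0\}$. Integrating \eqref{rellich} over $\{t>s\}$ gives
\[
|2b(s)-p'(s)|\le C_1E .
\]
Wherever $p>0$ we have $m>0$, and we set $r=p^2/m\le b$. Then $p'\ge2r-C_1E$, and by \eqref{mp},
\begin{equation}\label{rprime}
r'=\frac{2pp'}m-\frac{rm'}m\ge\frac{2p}m\,(r-C_1E)-C_2r .
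\end{equation}

If $r(0)\le C_1e^{C_2t_0}E$, there is nothing to prove, so suppose otherwise. Consider an interval starting at $0$ on which $p>0$ and $r>C_1E$. There $p'>0$, and \eqref{rprime} gives $r'\ge-C_2r$. Hence
\[
p(s)\ge p(0)>0,\qquad r(s)\ge r(0)e^{-C_2s}\ge r(0)e^{-C_2t_0}>C_1E .
\]
By continuity, these bounds hold on all of $[0,t_0]$. Using \eqref{mp} once more,
\[
\big(e^{C_2s/2}\sqrt m\,\big)'\ge e^{C_2s/2}\sqrt r\ge\sqrt{r(0)} .
\]
Thus $m(s)\ge r(0)s^2e^{-C_2t_0}$. The coarea formula now gives
\[
1=\|u\|^2\ge\int_0^{t_0}m(s)\,ds\ge\tfrac13\,r(0)\,t_0^3\,e^{-C_2t_0}.
\]
So $r(0)$ is bounded by a constant depending only on $D$. Since $E\ge k_1^2$, we have $r(0)\le CE$ in this case too. \qed

\end{document}
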